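\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb F}
\newcommand{\Sw}{\mathcal S}
\newcommand{\Co}{\mathcal C}

\begin{document}

\title[Blind strategies for spinning switches]{Blind strategies for
spinning switches, and subnormal subgroups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the classification problem for the blind rotating table game with
arbitrary finite switches. If each switch has $n\ge 2$ positions, permuted by
any transitive group, and the spins generate a group $H\ne 1$, then the player
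can force a win if and only if $n$ and $|H|$ are powers of the same prime.
We also prove that the analogous game on the cosets of a subgroup of a finite
group can be won if and only if the subgroup is subnormal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a finite set of places on a table. At each place there is a
switch whose positions form a set $Q$ of size $n$, and one of these positions
is called ``on''. A light shines when all the switches are on. A blindfolded
player, who does not know the initial positions, makes a sequence of
\emph{moves}. In a move she applies to each switch an element of her choice
from a given transitive group $G\le \Sym(Q)$. Before every move an adversary
rearranges the switches by a \emph{spin}, taken from a given set
$S\subseteq \Sym(\Omega)$ that contains the identity. A finite sequence of moves
is a \emph{winning word} if it makes the light shine at some moment, whatever
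the initial positions and the spins are. If $Q=G$ and $G$ acts by right
multiplication, we speak of \emph{group switches}.

The game descends from a puzzle about four glasses on a rotating square table,
published by Gardner~\cite{Ga} in 1979. Gardner also suggested replacing the
glasses by objects with more than two positions. The version above, in which
the player learns nothing by touching the switches, appears for four two-way
switches in Winkler's collection~\cite{Wi}.
Bar-Yehuda, Etzion and Moran~\cite{BEM} solved it for cyclic switches on a
rotating polygon: apart from trivial cases, a winning word exists exactly when
$n$ and $|\Omega|$ are powers of the same prime. Ehrenborg and
Skinner~\cite{ES} treated two-way switches with an arbitrary group of spins, and
Korsky~\cite{Ko} treated cyclic switches with a set of spins $S$ as above.
Rabinovich~\cite{Ra} took the configurations to form a finite vector space of
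characteristic $p$ and the spins to form a group of linear automorphisms, and
proved that the player wins exactly when this group is a $p$-group.
Kagey~\cite{Ka} formulated the classification problem for arbitrary finite
group switches and an arbitrary group of spins $H$, in terms of the wreath
product $G\wr H$. He solved it for abelian $G$, and he constructed winning words
whenever $G$ and $H$ are $p$-groups.

The impossibility proofs in these works depend on an additive structure on the
set of configurations. They extend to a group $G$ with a suitable abelian
quotient, but they give no information if, for instance, $G$ is perfect.
This leaves the following problems.

\begin{itemize}
\item Decide for which finite groups $G$ and $H$ there is a winning word.
This is the main problem of~\cite{Ka}.
\item Decide whether a game that can be won can always be won in
$n^{|\Omega|}-1$ moves, the obvious lower bound. This is also asked
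in~\cite{Ka}.
\item Treat switches that are not groups, such as dice, or the quasigroup
switches proposed in~\cite{Ka}.
\end{itemize}

The following theorem settles the first two problems, and the third for every
transitive group $G$ (see Theorem~\ref{t:main} below).

\begin{thm}\label{thm:A}
Let $|Q|=n\ge 2$, let $G\le \Sym(Q)$ be transitive, and suppose that
$1\in S\subseteq \Sym(\Omega)$ and $H=\langle S\rangle\ne 1$.
A winning word exists if and only if $n$ and $|H|$ are powers of the same prime.
In that case the shortest winning word has length $n^{|\Omega|}-1$.
\end{thm}

Thus the answer does not depend on $G$. Taking $G=\Sym(Q)$ shows that the prime
power condition is necessary for any set of permitted permutations, in
particular for the translations of a quasigroup. For group switches we get:

\begin{cor}\label{cor:B}
Let $G\ne1$ be a finite group and let $1\ne H\le \Sym(\Omega)$. The spinning
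switches puzzle on $G\wr H$ has a winning word if and only if $G\wr H$ is a
$p$-group for some prime $p$.
\end{cor}

It is asserted in~\cite{Ka} that the puzzle with two interchangeable copies of
the Monster group has a winning strategy. Corollary~\ref{cor:B} shows that this
assertion is incorrect. Remark~\ref{r:Kagey} checks that the definitions used
there and here agree.

The game also makes sense for any finite group $\Gamma$ and subgroup $H$.
The hidden position is a coset $Hg$. The player multiplies it on the right by
elements of $\Gamma$, the adversary does so by elements of $H$, and the player
has to visit the coset $H$. This game detects subnormality
(see Theorem~\ref{t:subnormal} below).

\begin{thm}\label{thm:C}
The game on the cosets of a subgroup $H$ of a finite group $\Gamma$ has a
winning word if and only if $H$ is subnormal in $\Gamma$. In that case the
shortest winning word has length $[\Gamma:H]-1$.
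\end{thm}

As a consequence, Corollary~\ref{c:aut} extends Rabinovich's theorem from vector
spaces to all finite groups with automorphisms as spins.

For group switches we can also say exactly how far the player is from winning
when the spins form a $p$-group. Write $|G|_p$ for the order of a Sylow
$p$-subgroup of $G$. The next result is Theorem~\ref{t:count} below.

\begin{thm}\label{thm:D}
Consider group switches with a finite group $G$, and let the spins form a
$p$-group with $r$ orbits on $\Omega$. The largest proportion of initial
configurations from which a single word is certain to turn on the light is
\[
\left(\frac{|G|_p}{|G|}\right)^{|\Omega|-r}.
\]
\end{thm}

For two interchangeable copies of $\Sym(3)$ this proportion is $1/3$, and for
two copies of the Monster it is less than $10^{-40}$. In
Theorem~\ref{t:infinite} we classify the countable group switches for which an
infinite sequence of moves wins.

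Our winning words come from the interleaving construction used
in~\cite{Ko,Ra,Ka}; the new content of the paper lies in the impossibility
proofs. Difference operators acting on configurations are familiar in this
subject from~\cite{BEM}. To prove Theorem~\ref{thm:A} we let such operators act
on \emph{functions} of the configuration, which requires no structure on $Q$.
The proof of Theorem~\ref{thm:C} uses Wielandt's zipper lemma. In
Theorems~\ref{thm:C} and~\ref{thm:D} the adversary may use the whole group of
spins. We do not know if they remain true when he is limited to a generating
set containing the identity.

\section{Preliminaries}

\subsection{Tables and plays}

\begin{conv}
Permutations act on the right, and we use the same symbol for a group element
and for the permutation that it induces. We write $|w|$ for the length of a word
$w$ and $\varnothing$ for the empty word. The set $\Omega$ is always finite.
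\end{conv}

\begin{df}[Tables]
A \emph{table} consists of a set $X$, a set $M$ of permutations of $X$ called
\emph{moves}, a finite set $S\ni 1$ of permutations of $X$ called \emph{spins},
and a \emph{target} $T\subseteq X$ each point of which is fixed by all spins.

Let $w=m_1\dots m_N$ be a word over $M$. A \emph{play} of $w$ from $x\in X$ is
a sequence $x_0,\dots,x_N$ with
\[
x_0=x,\qquad x_i=x_{i-1}s_im_i\quad (s_i\in S).
\]
It is \emph{successful} if $x_i\in T$ for some $0\le i\le N$. We denote by
$W(w)$ the set of all $x$ such that every play of $w$ from $x$ is successful.
The word $w$ is \emph{winning} if $W(w)=X$.
\end{df}

If $S$ is a group and $Y\subseteq X$, we write $Y^\circ$ for the largest
$S$-invariant subset of $Y$.

\begin{lem}\label{l:rec}
For every table the following hold.
\begin{enumerate}
\item We have $W(\varnothing)=T$. For a move $m$ and a word $w$ we have
\[
W(mw)=T\cup\{x\in X : xsm\in W(w)\text{ for all } s\in S\}.
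\]
\item If $S$ is a group, then $W(mw)=T\cup\big(W(w)m^{-1}\big)^\circ$.
\item If $|T|=1$, then $|W(w)|\le |w|+1$.
\item If $S$ is a group and $m_i=h_ik_i$ with $h_i\in S$, then the words
$m_1\dots m_N$ and $k_1\dots k_N$ have the same plays.
\end{enumerate}
\end{lem}

\begin{proof}
A play of $mw$ from $x$ consists of $x$ followed by a play of $w$ from one of
the points $xsm$. This gives (1) and (2). Since $1\in S$, we have
$W(mw)\subseteq T\cup W(w)m^{-1}$, and (3) follows by induction. For (4), note
that $s_ih_i$ runs over $S$ when $s_i$ does.
\end{proof}

\subsection{Switch tables and coset tables}

\begin{df}[Switch tables]
Let $Q$ be a set with a distinguished point $o$, let $G\le \Sym(Q)$ and let
$1\in S\subseteq \Sym(\Omega)$. The table $\Sw(G,S)$ has $X=Q^\Omega$ and
$M=G^\Omega$. Moves and spins act by
\[
(xm)_\omega=x_\omega m_\omega,\qquad (xs)_{\omega s}=x_\omega .
\]
The target consists of the constant configuration with value $o$. For group
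switches we take $Q=G$ and $o=1$.
\end{df}

\begin{df}[Coset tables]
Let $H$ be a finite subgroup of a group $\Gamma$. The table $\Co(\Gamma,H)$ has
$X=H\backslash\Gamma$, $M=\Gamma$ and $S=H$. Its target consists of the coset
$H$, which we denote by $\ast$.
\end{df}

\begin{rk}\label{r:semi}
Let a finite group $H$ act by automorphisms on a group $K$, and put
$\Gamma=K\rtimes H$. Identify $x\in K$ with the coset $Hx$. Then $k\in K$ acts
by $x\mapsto xk$, and $h\in H$ acts by $x\mapsto x^h=h^{-1}xh$. The stabilizer
of $x$ is $x^{-1}Hx$. As $\Gamma=HK$, Lemma~\ref{l:rec}(4) shows that nothing is
lost in $\Co(\Gamma,H)$ by taking all moves from $K$. With $K=G^\Omega$ we obtain
in this way the table $\Sw(G,H)$ for group switches.
\end{rk}

\begin{rk}\label{r:Kagey}
In the setting of Remark~\ref{r:semi}, consider a play $x_i=x_{i-1}^{h_i}k_i$
and put $t_i=(h_1\cdots h_i)^{-1}$. By induction,
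\[
x_i^{t_i}=x_0\,k_1^{t_1}\cdots k_i^{t_i}.
\]
Hence $k_1\dots k_N$ is winning if and only if, for all $t_1,\dots,t_N\in H$,
the products $k_1^{t_1}\cdots k_i^{t_i}$ with $0\le i\le N$ exhaust $K$.
Applying $t_1^{-1}$, we may assume here that $t_1=1$. For $K=G^\Omega$ this is
the definition of a \emph{surjective strategy} in \cite[Section~2]{Ka}.
\end{rk}

\subsection{Subnormal subgroups}

A subgroup $H\le\Gamma$ is \emph{subnormal} if there is a chain
$H=H_0\trianglelefteq H_1\trianglelefteq\dots\trianglelefteq H_d=\Gamma$.
Every subgroup of a finite $p$-group is subnormal. We need the following result
of Wielandt, known as the zipper lemma.

\begin{prop}[{\cite[Theorem 2.9]{Is}}]\label{p:zip}
Let $H$ be a subgroup of a finite group $\Gamma$. Suppose that $H$ is subnormal
in every proper subgroup of $\Gamma$ containing it, but is not subnormal in
$\Gamma$. Then $H$ lies in exactly one maximal subgroup of $\Gamma$.
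\end{prop}

\section{Winning words of minimal length}

In this section we carry out the interleaving construction for coset tables,
keeping track of lengths. All groups in this section are finite.

\begin{lem}\label{l:normal}
If $H\trianglelefteq L$, then $\Co(L,H)$ has a winning word of length $[L:H]-1$.
\end{lem}

\begin{proof}
The spins act trivially on $H\backslash L$. Let $g_0=1,g_1,\dots,g_k$ represent
the elements of the group $L/H$, and put $m_i=g_{i-1}^{-1}g_i$. The only play of
$m_1\dots m_k$ from $Hx$ is $Hxg_0,\dots,Hxg_k$, and it visits every coset.
\end{proof}

\begin{lem}\label{l:inter}
Let $H\le L\le \Gamma$. If $u$ is winning for $\Co(L,H)$ and $v=v_1\dots v_k$ is
winning for $\Co(\Gamma,L)$, then
\[
w=u\,v_1\,u\,v_2\cdots u\,v_k\,u
\]
is winning for $\Co(\Gamma,H)$, and $|w|+1=(|u|+1)(|v|+1)$.
\end{lem}

\begin{proof}
Consider a play of $w$, and let $z_0,\dots,z_k$ be its positions just before the
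successive copies of $u$. All spins and all letters of $u$ belong to $L$.
Hence $z_i=z_{i-1}l_iv_i$ with $l_i\in L$, so the images of $z_0,\dots,z_k$ in
$L\backslash\Gamma$ form a play of $v$ in $\Co(\Gamma,L)$. That play is
successful, which means that some $z_i$ lies in $H\backslash L$. The next copy of
$u$ then produces a play in $\Co(L,H)$, and this play visits $\ast$.
The formula for the length is clear.
\end{proof}

Induction along a subnormal chain now gives:

\begin{prop}\label{p:suff}
If $H$ is subnormal in $\Gamma$, then $\Co(\Gamma,H)$ has a winning word of
length $[\Gamma:H]-1$.
\end{prop}

\begin{cor}\label{c:suff}
Let $G\le\Sym(Q)$ be transitive, let $1\in S\subseteq\Sym(\Omega)$ and put
$H=\langle S\rangle$. Suppose that $n=|Q|$ and $|H|$ are powers of a prime $p$,
possibly equal to $1$. Then $\Sw(G,S)$ has a winning word of length
$n^{|\Omega|}-1$.
\end{cor}

\begin{proof}
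Let $P$ be a Sylow $p$-subgroup of $G$, and let $G_o$ be the stabilizer of $o$.
The indices of $P$ and $G_o$ are coprime, so $G=G_oP$ and $P$ is transitive on
$Q$. Thus the $p$-group $\Gamma=P^\Omega\rtimes H$ is transitive on $Q^\Omega$.
The stabilizer $\Gamma_0$ of the target is subnormal in $\Gamma$ and contains
$H$. By Proposition~\ref{p:suff} there is a word over $\Gamma$ of length
$n^{|\Omega|}-1$ that wins against spins from $\Gamma_0$, and hence against
spins from $H$. By Lemma~\ref{l:rec}(4), applied with the group of spins $H$, we
may replace its letters by elements of $P^\Omega$. The resulting word also wins
against spins from $S\subseteq H$.
\end{proof}

\section{Additive functions and the prime power condition}

Each of our impossibility proofs finds a property of the sets $W(w)$ that
survives the recursion of Lemma~\ref{l:rec} and fails for $X$. We first show how
this works for two interchangeable copies of $\Sym(3)$. Abelian quotients give
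no obstruction in this example.

\begin{lem}\label{l:S3}
For group switches with $G=\Sym(3)$, $|\Omega|=2$ and $S=\Sym(\Omega)$ there is
no winning word.
\end{lem}

\begin{proof}
Call $a^{-1}b$ the \emph{ratio} of the configuration $(a,b)$. The nontrivial
spin inverts the ratio, and a move $m=(g,g')$ replaces a ratio $z$ by
$g^{-1}zg'$. We claim that for every $w$ the ratios occurring in $W(w)$ lie in
$\{1,t\}$ for some transposition $t$. This is clear for $w=\varnothing$.
Assume it for $w$, and let $R$ be the set of ratios occurring in
$(W(w)m^{-1})^\circ$. Then $R=R^{-1}$ and $R\subseteq g\{1,t\}g'^{-1}$. The
latter set contains one even and one odd permutation. So $R$ contains at most
one transposition, and it contains no $3$-cycle, since it would contain the
inverse as well. By Lemma~\ref{l:rec}(2) the claim holds for $mw$.
\end{proof}

\subsection{Additive functions}

For the rest of this section let $X=Q^\Omega$ with $|Q|=n\ge2$ finite, and let
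$1\in S\subseteq\Sym(\Omega)$. We make the task of the player easier in two
ways. In the \emph{relaxed table} all elements of $\Sym(Q)^\Omega$ are moves, and
the target is the set $\Delta$ of all constant configurations. A winning word
for $\Sw(G,S)$ is also winning for the relaxed table.

Fix a prime $q$ dividing $n$ and put $V=\F_q^\Omega$.

\begin{df}
A function $F:X\to\F_q$ is \emph{additive} if
\[
F(x)=\sum_{\omega\in\Omega}f_\omega(x_\omega)
\]
for some functions $f_\omega:Q\to\F_q$. Its \emph{charge} is the vector
$c(F)\in V$ given by
\[
c(F)_\omega=\sum_{a\in Q}f_\omega(a).
\]
\end{df}

By varying one coordinate of $x$ we see that $F$ determines each $f_\omega$ up to
an additive constant. Since $q$ divides $n$, such a constant does not affect the
sum over $Q$. Thus $c$ is a well-defined linear map from the space of additive
functions to $V$, and it is clearly surjective.

For a move or a spin $g$, put $(gF)(x)=F(xg)$. For $s\in\Sym(\Omega)$ and
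$v\in V$, put $(sv)_\omega=v_{\omega s}$. This is a faithful linear left action
of $\Sym(\Omega)$ on $V$.

\begin{lem}\label{l:charge}
Let $F$ be additive, let $m\in\Sym(Q)^\Omega$ and let $s\in\Sym(\Omega)$. Then
$mF$ and $sF$ are additive, and
\[
c(mF)=c(F),\qquad c(sF)=s\,c(F).
\]
\end{lem}

\begin{proof}
We have $(mF)(x)=\sum_\omega f_\omega(x_\omega m_\omega)$, and each $m_\omega$
only permutes the terms of $\sum_a f_\omega(a)$. We also have
$(sF)(x)=\sum_\omega f_{\omega s}(x_\omega)$.
\end{proof}

\begin{prop}\label{p:key}
Let $w$ be a word of length $N$ for the relaxed table. For all $v\in V$ and
$s_1,\dots,s_{N+1}\in S$ there is an additive function $F$ that vanishes on
$W(w)$ and satisfies
\[
c(F)=(s_1-1)(s_2-1)\cdots(s_{N+1}-1)v .
\]
\end{prop}

\begin{proof}
We use induction on $N$. If $N=0$, choose an additive function $F_0$ with
$c(F_0)=v$ and put $F=s_1F_0-F_0$. Spins fix $\Delta$ pointwise, so $F$
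vanishes on $\Delta=W(\varnothing)$. Its charge is $(s_1-1)v$.

Now let $w=mw'$. By the inductive hypothesis there is an additive function $F'$
that vanishes on $W(w')$ and has charge $(s_2-1)\cdots(s_{N+1}-1)v$. Define
\[
F(x)=F'(xs_1m)-F'(xm).
\]
Thus $F=s_1(mF')-mF'$. By Lemma~\ref{l:charge}, $F$ is additive and
$c(F)=(s_1-1)c(F')$.

Let $x\in W(w)$. If $x\in\Delta$, then $xs_1=x$ and hence $F(x)=0$. If
$x\notin\Delta$, then Lemma~\ref{l:rec}(1), applied to the spins $s_1$ and $1$,
shows that both $xs_1m$ and $xm$ lie in $W(w')$. So $F(x)=0$ in this case too.
\end{proof}

\subsection{The classification}

The next theorem contains Theorem~\ref{thm:A}, and hence Corollary~\ref{cor:B}.

\begin{thm}\label{t:main}
Let $|Q|=n\ge 2$, let $G\le \Sym(Q)$ be transitive, and suppose that
$1\in S\subseteq \Sym(\Omega)$ and $H=\langle S\rangle\ne 1$. The following are
equivalent.
\begin{enumerate}
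\item The table $\Sw(G,S)$ has a winning word.
\item The relaxed table has a winning word.
\item The numbers $n$ and $|H|$ are powers of the same prime.
\end{enumerate}
If these conditions hold, the shortest winning word for $\Sw(G,S)$ has length
$n^{|\Omega|}-1$.
\end{thm}

\begin{proof}
We have already noted that (1) implies (2). Corollary~\ref{c:suff} shows that
(3) implies (1). Together with Lemma~\ref{l:rec}(3) it also gives the last
assertion.

Assume (2), and let $w$ be a winning word of length $N$. Let $q$ be any prime
dividing $n$. A function that vanishes on $W(w)=X$ has charge $0$. So by
Proposition~\ref{p:key} every product of $N+1$ operators $s-1$ with $s\in S$
annihilates $V=\F_q^\Omega$. Put
\[
V_0=V,\qquad V_{i+1}=\sum_{s\in S}(s-1)V_i .
\]
By induction $V_{i+1}\subseteq V_i$ for all $i$, and we have just seen that
$V_{N+1}=0$. Every $s\in S$ preserves each $V_i$ and acts trivially on
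$V_i/V_{i+1}$. Therefore, in a basis adapted to this chain, all elements of $H$
act by unitriangular matrices over $\F_q$. The action is faithful, so $H$ is a
$q$-group. Since $H\ne1$, this can hold for only one prime $q$. Hence $q$ is the
only prime divisor of $n$, and (3) follows.
\end{proof}

\section{Coset tables and subnormality}

In a coset table the player may use moves from outside a given intermediate
subgroup. We first show that such moves do not help her to solve the table of
that subgroup.

\begin{prop}\label{p:restrict}
Let $H\le L\le\Gamma$ be finite groups. If $\Co(\Gamma,H)$ has a winning word,
then so does $\Co(L,H)$.
\end{prop}

\begin{proof}
Put $B=H\backslash L\subseteq H\backslash\Gamma$. For a word $u$ over $L$, write
$W_L(u)\subseteq B$ for the set $W(u)$ computed in $\Co(L,H)$. Call a subset of
$B$ \emph{attainable} if it is contained in $W_L(u)l$ for some such word $u$ and
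some $l\in L$. Subsets and $L$-translates of attainable sets are attainable.

{\bf Claim.} For every word $w$ over $\Gamma$ and every $g\in\Gamma$, the set
$W(w)g\cap B$ is attainable.

We use induction on $|w|$. If $w=\varnothing$, the set has at most one point and
the claim is clear. Assume the claim for $w$ and all $g$, and let $m\in\Gamma$.

If $g\notin L$, then $\ast g\notin B$. By Lemma~\ref{l:rec}(2),
\[
W(mw)g\cap B\subseteq W(w)m^{-1}g\cap B,
\]
and the right-hand side is attainable.

If $g\in L$, then $W(mw)g\cap B=(W(mw)\cap B)g$, so we may assume that $g=1$.
Choose $u$ and $l$ with $W(w)m^{-1}\cap B\subseteq W_L(u)l$. Since $B$ is
$H$-invariant, Lemma~\ref{l:rec}(2) gives
\[
W(mw)\cap B=\{\ast\}\cup\big(W(w)m^{-1}\cap B\big)^\circ
\subseteq\{\ast\}\cup\big(W_L(u)l\big)^\circ=W_L(l^{-1}u).
\]
Here $l^{-1}u$ is the word consisting of the move $l^{-1}$ followed by $u$.
This proves the claim.

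Applying the claim to a winning word $w$, we find that $B$ itself is attainable.
Hence $W_L(u)=B$ for some $u$.
\end{proof}

We can now deduce Theorem~\ref{thm:C}.

\begin{thm}\label{t:subnormal}
Let $H$ be a subgroup of a finite group $\Gamma$. The table $\Co(\Gamma,H)$ has a
winning word if and only if $H$ is subnormal in $\Gamma$. In that case the
shortest winning word has length $[\Gamma:H]-1$.
\end{thm}

\begin{proof}
In view of Proposition~\ref{p:suff} and Lemma~\ref{l:rec}(3), it remains to show
that subnormality is necessary. Take a counterexample with $|\Gamma|$ minimal.
By Proposition~\ref{p:restrict} and minimality, $H$ is subnormal in every proper
subgroup of $\Gamma$ containing it. By Proposition~\ref{p:zip}, $H$ lies in a
unique maximal subgroup $L$ of $\Gamma$. If $L$ were normal, then $H$ would be
subnormal in $\Gamma$. Hence $L$ is its own normalizer.

Put $B=H\backslash L$. The translates $Bg$ are the fibers of the map
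$H\backslash\Gamma\to L\backslash\Gamma$, so any two of them are equal or
disjoint. The setwise stabilizer of $Bg$ is $g^{-1}Lg$.

We claim that $W(w)\subseteq B$ for every word $w$. This holds for
$w=\varnothing$. Assume it for $w$, let $m\in\Gamma$, and put
$Y=(W(w)m^{-1})^\circ$, so that $W(mw)=\{\ast\}\cup Y$. We may suppose that $Y$
is nonempty. As $Y$ is an $H$-invariant subset of $Bm^{-1}$, the group $H$
stabilizes $Bm^{-1}$. Thus $H$ lies in the maximal subgroup $mLm^{-1}$. By
uniqueness $mLm^{-1}=L$, and so $m\in L$. Therefore $Y\subseteq Bm^{-1}=B$, which
proves the claim.

Since $B\ne H\backslash\Gamma$, no word is winning. This is a contradiction.
\end{proof}

\begin{cor}\label{c:aut}
Let $K$ be a finite group and let $H\le\Aut(K)$. Consider the table on $K$ whose
moves are the right translations, whose spins are the elements of $H$, and whose
target is $\{1\}$. Put $K_0=K$ and $K_{i+1}=[K_i,H]$. This table has a winning
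word if and only if $K_i=1$ for some $i$. In that case the shortest winning word
has length $|K|-1$.
\end{cor}

\begin{proof}
By Remark~\ref{r:semi} and Theorem~\ref{t:subnormal}, we have to decide when $H$
is subnormal in $K\rtimes H$. The normal closure of $H$ in $K_iH$ is $K_{i+1}H$.
A subgroup is subnormal exactly when its successive normal closures descend to
the subgroup itself, and here this means that $K_i=1$ for some $i$.
\end{proof}

If $K$ is a vector space of characteristic $p$, the condition says that $H$ is a
$p$-group. This special case is the theorem of Rabinovich~\cite{Ra}.

\section{Partial strategies and infinite switches}

Throughout this section we work with group switches, and the spins form a group
$H\le\Sym(\Omega)$. We use the notation of Remark~\ref{r:semi}, with
$K=G^\Omega$ and $\Gamma=K\rtimes H$. The next proposition generalizes the claim
in the proof of Lemma~\ref{l:S3}. It does not require $G$ to be finite.

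\begin{prop}\label{p:ratio}
Let $G$ be any group, let $H$ be a $p$-group, and let $w$ be a word for
$\Sw(G,H)$. For each $\omega\in\Omega$ there is a finite $p$-subgroup
$P_\omega\le G$ such that
\[
x_{\omega'}^{-1}x_\omega\in P_\omega
\]
for all $x\in W(w)$ and all $\omega'$ in the $H$-orbit of $\omega$.
\end{prop}

\begin{proof}
For $Y\subseteq K$, let $J(Y)$ be the subgroup of $\Gamma$ generated by the
stabilizers of the points of $Y$. Thus $J(Yg)=g^{-1}J(Y)g$, where $Yg$ is the
image of $Y$ under the action of $g\in\Gamma$.

We show by induction on $|w|$ that $J(W(w))$ is a finite $p$-group. For the
empty word this group is $H$. Assume the statement for $w$, and put
$Y=(W(w)m^{-1})^\circ$. Then $J(Y)\le mJ(W(w))m^{-1}$ is a finite $p$-group. It
is normalized by $H$, because $Y$ is $H$-invariant. So $J(W(mw))=HJ(Y)$ is a
finite $p$-group as well.

Now put $J=J(W(w))$, and let $P_\omega$ be the projection of $J\cap K$ to the
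coordinate $\omega$. If $x\in W(w)$ and $h\in H$, then both $h$ and $x^{-1}hx$
lie in $J$. Hence
\[
(x^h)^{-1}x=h^{-1}\cdot x^{-1}hx\in J\cap K .
\]
The coordinate of this element at $\omega$ is $x_{\omega h^{-1}}^{-1}x_\omega$.
\end{proof}

\subsection{The best possible partial strategy}

The following is a restatement of Theorem~\ref{thm:D}.

\begin{thm}\label{t:count}
Let $G$ be a finite group, and let $H\le\Sym(\Omega)$ be a $p$-group with $r$
orbits. Then for the table $\Sw(G,H)$ we have
\[
\max_w |W(w)|=|G|^{r}\,|G|_p^{\,|\Omega|-r}.
\]
\end{thm}

\begin{proof}
Choose a point $\omega$ in each orbit. By Proposition~\ref{p:ratio}, once the
values of $x\in W(w)$ at these $r$ points are given, each other coordinate has at
most $|G|_p$ possible values. This proves the upper bound.

For the lower bound, let $P$ be a Sylow $p$-subgroup of $G$. Let $D\le K$ be the
subgroup of configurations that are constant on every orbit, so that $H$ fixes
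$D$ pointwise. Then
\[
|DP^\Omega|=\frac{|D|\,|P^\Omega|}{|D\cap P^\Omega|}
=|G|^r|P|^{|\Omega|-r}.
\]
By Corollary~\ref{c:suff} there is a winning word $v=v_1\dots v_k$ for the group
switches $\Sw(P,H)$. Choose a word $u$ over $D$ whose partial products run
through all of $D$ and whose full product is $1$. Put $w=uv_1u\cdots uv_ku$. We
show that $DP^\Omega\subseteq W(w)$.

Consider a play of $w$ from $dy$, where $d\in D$ and $y\in P^\Omega$. Moves from
$D$ commute with spins, so the total effect of a copy of $u$ is that of a single
spin. Moreover, left multiplication by $d$ commutes with all moves and spins.
Hence the positions just before the copies of $u$ are $dy_0,\dots,dy_k$, where
$y_0,\dots,y_k$ is a play of $v$ from $y$ in $\Sw(P,H)$. For some $i$ we have
$y_i=1$. The next copy of $u$ starts at $d$ and stays in $D$, where spins have no
effect. It therefore visits every element of $D$, including $1$.
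\end{proof}

\subsection{Countable switches}

An infinite sequence of moves is called \emph{winning} if every infinite play of
it, from any initial configuration, visits the target. A group is a
\emph{locally finite $p$-group} if all its finitely generated subgroups are
finite $p$-groups.

In the sufficiency part below we deal with the possible starting points in
batches and concatenate the corresponding words. This is a standard device; see
for example \cite[Lemma 5.1]{GK}, whose proof is credited there to Baryshnikov.

\begin{thm}\label{t:infinite}
Let $G\ne1$ be a countable group and let $1\ne H\le\Sym(\Omega)$. The table
$\Sw(G,H)$ has a winning infinite sequence if and only if there is a prime $p$
such that $H$ is a $p$-group and $G$ is a locally finite $p$-group.
\end{thm}

\begin{proof}
Suppose that such a prime exists. Write $G$ as the union of finite $p$-groups
$P_1\le P_2\le\cdots$, and use Corollary~\ref{c:suff} to choose a winning word
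$w_i$ for $\Sw(P_i,H)$. Every initial configuration lies in some $P_i^\Omega$.
It stays in $P_i^\Omega$ during $w_1\cdots w_{i-1}$, and then $w_i$ takes it
through the target. So $w_1w_2\cdots$ is winning.

Conversely, suppose that there is a winning sequence, and let $p$ be any prime
dividing $|H|$. The sequence remains winning if the spins are restricted to a
subgroup $H'\le H$ of order $p$. Choose distinct points $\omega,\omega'$ in one
orbit of $H'$. Given $g_1,\dots,g_k\in G$, let $x^{(j)}$ be the configuration
with value $g_j$ at $\omega$ and value $1$ elsewhere.

For each $j$, the unsuccessful plays from $x^{(j)}$ of the finite prefixes of the
sequence form a finitely branching tree with no infinite path. By K\"onig's
lemma this tree is finite. Hence there is a single prefix $w$ such that all the
$x^{(j)}$ lie in $W(w)$, computed in $\Sw(G,H')$. By
Proposition~\ref{p:ratio} the elements $g_1,\dots,g_k$ lie in a finite
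$p$-subgroup of $G$. Thus $G$ is a locally finite $p$-group. Since $G\ne1$, this
can hold for only one prime $p$, and so $H$ is a $p$-group.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEM} R.~Bar-Yehuda, T.~Etzion and S.~Moran,
\emph{Rotating-table games and derivatives of words},
Theoret. Comput. Sci. \textbf{108} (1993), 311--329.

\bibitem{ES} R.~Ehrenborg and C.~M.~Skinner,
\emph{The blind bartender's problem},
J. Combin. Theory Ser. A \textbf{70} (1995), 249--266.

\bibitem{Ga} M.~Gardner,
\emph{Mathematical Games},
Scientific American \textbf{240} (1979), February and March issues.

\bibitem{GK} N.~Gupta and I.~Kapovich,
\emph{The primitivity index function for a free group, and untangling closed
curves on hyperbolic surfaces}, with an appendix by K.~Bou-Rabee,
arXiv:1411.5523.

\bibitem{Is} I.~M.~Isaacs,
\emph{Finite Group Theory},
Graduate Studies in Mathematics 92, American Mathematical Society, 2008.

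\bibitem{Ka} P.~Kagey,
\emph{Spinning switches on a wreath product},
arXiv:2210.09408.

\bibitem{Ko} S.~Korsky,
\emph{Permutations of counters on a table},
arXiv:2112.04965.

\bibitem{Ra} Y.~Rabinovich,
\emph{A generalization of the Blind Rotating Table game},
Inform. Process. Lett. \textbf{176} (2022).

\bibitem{Wi} P.~Winkler,
\emph{Mathematical Puzzles: A Connoisseur's Collection},
A K Peters, 2004.

\end{thebibliography}

\end{document}
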